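\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcH}{\mathcal H}

\begin{document}

\begin{abstract}
Bowman proved that solutions of the obstacle problem for the Kolmogorov operator $\mcL=\Delta_v-\partial_t-v\cdot\nabla_x$ are locally of class $C^{0,1}_{t,x}\cap C^{1,1}_v$ when the obstacle is $C^4$. We give a short proof based on one mean value inequality, applied to finite differences of the solution. It uses no penalization, Bernstein functions or Schauder estimates, and the obstacle need only belong to $C^{0,1}_{t,x}\cap C^{1,1}_v$.

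Finite differences also give a short proof of Bowman's free boundary theorem, without a monotonicity formula. Under his thickness condition, we show that the free boundary is a Lipschitz graph in all variables.
\end{abstract}

\title{Regularity in the Kolmogorov Obstacle Problem by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background}
Let $\mcL=\Delta_v-\partial_t-v\cdot\nabla_x$, where $(t,x,v)\in\R\times\R^n\times\R^n$, and let $Q_1=(-1,0]\times B_1\times B_1$. We consider the obstacle problem
\begin{equation}\label{eq:f}
\min\{-\mcL f,\ f-\psi\}=0\quad\text{in }Q_1.
\end{equation}
It describes optimal stopping for a Brownian motion and its time integral, as in models of American Asian options \cite{DPP,FNPP}. When $\mcL\psi=-1$, the function $u=f-\psi$ solves
\begin{equation}\label{eq:u}
\mcL u=\chi_{\{u>0\}},\qquad u\ge0\quad\text{in }Q_1.
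\end{equation}
Since $\mcL$ diffuses only in $v$, scaling suggests that solutions are merely $C^{0,2/3}$ in $x$. Bowman \cite{B} discovered that they are Lipschitz in $x$, and used this to prove the first regularity theorem for the free boundary. We give elementary proofs of both results.

\subsection{Main Results}
The first theorem contains \cite[Theorem 1.1]{B}, where $\psi\in C^4_{t,x,v}$. We write $\nabla$ for the gradient in all the variables $(t,x,v)$.

\begin{thm}\label{thm:reg}
Let $\psi$ be Lipschitz in $Q_1$ with $D_v^2\psi\in L^\infty(Q_1)$, and let $f$ solve \eqref{eq:f}. Then
\begin{equation}\label{eq:mainf}
\|\nabla f\|_{L^\infty(Q_{1/2})}+\|D^2_vf\|_{L^\infty(Q_{1/2})}
\le C(n)\big(\|f\|_{L^\infty(Q_1)}+\|\nabla\psi\|_{L^\infty(Q_1)}+\|D_v^2\psi\|_{L^\infty(Q_1)}\big).
\end{equation}
If $f$ takes continuous boundary values $g$ on $\partial_pQ_1$, then
\begin{equation}\label{eq:sup}
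\|f\|_{L^\infty(Q_1)}\le\max\{\|g\|_{L^\infty(\partial_pQ_1)},\|\psi\|_{L^\infty(Q_1)}\}.
\end{equation}
Every solution $u$ of \eqref{eq:u} satisfies
\begin{equation}\label{eq:mainu}
\|\nabla u\|_{L^\infty(Q_{1/2})}+\|D^2_vu\|_{L^\infty(Q_{1/2})}\le C(n)\big(1+\|u\|_{L^\infty(Q_1)}\big).
\end{equation}
\end{thm}

The proof in \cite{B} penalizes the equation and applies Bernstein's technique to three auxiliary functions in turn, the first adapted from Imbert and Mouhot \cite{IM}. It then passes to the limit using Schauder estimates and a uniqueness theorem. We work with $f$ itself. A single inequality for its increments, \eqref{eq:key} below, bounds all first derivatives at once. The bound on $D_v^2f$ then follows from the mean value inequality for $\Delta_v$.

For the second theorem, let $\Omega_u=\{u>0\}$. The free boundary $\Gamma_u$ consists of the zeros $z_0$ of $u$ such that $Q_r(z_0)$ meets $\Omega_u$ for every $r>0$. As in \cite{B}, the thickness of the contact set is
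\[
\delta_r(u,z_0)=\frac1r\sup_{x\in B_{r^3}(x_0-r^2v_0)}\operatorname{m.d.}\{v\in B_r(v_0): u(t_0-r^2,x,v)=0\},
\]
where $\operatorname{m.d.}E$ is the least width of a slab containing $E$.

\begin{thm}\label{thm:fb}
For $M>0$ and $\sigma\in(0,1]$ there is $r_*=r_*(n,M,\sigma)>0$ with the following property. Let $u\le M$ solve \eqref{eq:u}, let $z_0\in\Gamma_u\cap Q_{1/2}$, and suppose that $\delta_r(u,z_0)\ge\sigma$ for some $r\le r_*$. Set $Q=Q_{\sigma r/(8n)}(z_0)$. After applying the same orthogonal transformation to $x$ and $v=(v',v_n)$,
\[
\Omega_u\cap Q=\{v_n>\gamma(t,x,v')\}\cap Q,\qquad \Gamma_u\cap Q=\{v_n=\gamma(t,x,v')\}\cap Q,
\]
where
\begin{equation}\label{eq:gamma}
|\gamma(t,x,v')-\gamma(\bar t,\bar x,\bar v')|\le\frac{C(n)(1+M)}{\sigma^2r}\big(|t-\bar t|+|x-\bar x|\big)+\frac{4n}{\sigma}|v'-\bar v'|.
\end{equation}
\end{thm}

This implies \cite[Theorem 1.2]{B}, where the graph is $C^{0,1/2}_{t,x}\cap C^{0,1}_v$; see Remark \ref{rem:modulus}. The proof there uses a Weiss-type monotonicity formula, the classification of homogeneous blow-ups, and the vanishing of $(\partial_t+v\cdot\nabla_x)u$ on the regular free boundary. We replace these by a comparison of $(1+\lambda)u$ with a translate of $u$.

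\subsection{Background on Kinetic Equations}
The Galilean product and the kinetic dilations are
\[
(t_0,x_0,v_0)\circ(t,x,v)=(t_0+t,\ x_0+x+tv_0,\ v_0+v),\qquad S_r(t,x,v)=(r^2t,r^3x,rv).
\]
Left and right translations preserve Lebesgue measure, and
\begin{equation}\label{eq:inv}
\mcL\big[w(z_0\circ S_r\,\cdot)\big]=r^2(\mcL w)(z_0\circ S_r\,\cdot).
\end{equation}
A left translation by $h=(h_t,h_x,h_v)$ moves $z=(t,x,v)$ by
\begin{equation}\label{eq:shift}
h\circ z-z=(h_t,\ h_x+th_v,\ h_v).
\end{equation}
The cylinders $Q_r=S_rQ_1$ and $Q_r(z_0)=z_0\circ Q_r$ are convex, and $Q_r(z_0)\subset Q_{\rho+r}$ whenever $z_0\in Q_\rho$.

The adjoint of $\mcL$ is $\mcL^*=\Delta_v+\partial_t+v\cdot\nabla_x$. Kolmogorov's kernel \cite{K},
\[
\Phi(t,x,v)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^n\exp\Big(\frac{|v|^2}{t}-\frac{3x\cdot v}{t^2}+\frac{3|x|^2}{t^3}\Big),\qquad t<0,
\]
satisfies $\mcL^*\Phi=0$. Each $\Phi(t,\cdot)$ is a Gaussian probability density, which concentrates at the origin as $t\uparrow0$. This is the only fact from hypoelliptic theory that we use.

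\subsection{Historical Results and Future Directions}
Strong solutions of the obstacle problem were constructed in \cite{DPP}, and the estimate corresponding to the kinetic scaling was proved in \cite{FNPP}. Building on \cite{B}, Nystr\"om \cite{N} showed that the regular free boundary is $C^{1,\beta}$ in the intrinsic sense. For $n=1$, Jeon, Kim and Oh \cite{JKO} obtained Euclidean $C^{1,\alpha}$ regularity under the hypothesis $|\partial_tu|+|\partial_xu|\le C\partial_vu$. Monotonicity of this kind is singled out as a difficulty in \cite{B}. Proposition \ref{prop:cone} derives it from thickness in every dimension, and so may be a starting point for higher Euclidean regularity when $n\ge2$. We do not revisit the differentiability results of \cite{B,N}.

Several of our ingredients are borrowed. Comparison with Galilean translates appears in \cite[Section 2]{B}, as motivation and under extra assumptions at the boundary. One-sided difference quotients are often used as subsolutions in obstacle problems, for example in \cite{FS}. Mean value formulas for $\mcL$ are classical \cite{GL}. The idea that the increments of a bounded function cannot stay near their supremum is familiar from proofs of the Choquet--Deny theorem \cite{CD}. Deducing second derivative bounds from quadratic growth, and graph regularity from directional monotonicity, follows Caffarelli \cite{C} and Caffarelli, Petrosyan and Shahgholian \cite{CPS}. The reduction to parabolic global solutions in Section \ref{sec:blow} is Bowman's. What we add is the interior estimate \eqref{eq:key} and the finite-difference comparison in Proposition \ref{prop:cone}.

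\subsection{Notation}
\begin{itemize}
\item $C$ is a constant depending only on $n$, and may change from line to line.
\item $\partial_pQ_r=\overline{Q_r}\setminus Q_r$ is the parabolic boundary.
\item $\mcH=\Delta_v-\partial_t$, $w^+=\max\{w,0\}$, and $\fint$ denotes an average.
\item $|\cdot|$ is the Euclidean norm for vectors and the operator norm for matrices.
\end{itemize}

\subsection{Local Solutions}
Differential equations and inequalities are understood in the sense of distributions, in the interior of the set in question.

\begin{defn}
A solution of \eqref{eq:f} is a bounded function $f\in C(Q_1)$ such that $f\ge\psi$ and $\mcL f\le0$ in $Q_1$, and $\mcL f=0$ in $\{f>\psi\}$. Solutions of \eqref{eq:u} are likewise bounded and continuous.
\end{defn}

This covers the strong solutions of \cite{DPP} and the solutions considered in \cite{B}.

\subsection{Outline of the Paper}
Section \ref{sec:reg} is the complete proof of Theorem \ref{thm:reg}. The rest concerns Theorem \ref{thm:fb}. Section \ref{sec:nondeg} proves nondegeneracy, Section \ref{sec:blow} obtains approximate monotonicity from a blow-up, and Section \ref{sec:fb} makes the monotonicity exact.

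\section{Regularity Estimates}\label{sec:reg}

We first describe the idea. Let $w$ be a difference quotient of $f$, and ignore the increments of the obstacle. Then $w^+$ is a subsolution, so it is bounded by its own averages. Write
\[
w^+=\tfrac12|w|+\tfrac12w.
\]
The first term contributes only a fraction of $\sup|w|$, which can be absorbed. A smooth average of the second term is controlled by $\|f\|_{L^\infty}$, because the difference quotient can be moved onto the kernel.

We begin with two standard facts about subsolutions. By \eqref{eq:inv}, both apply in any cylinder.

\begin{lem}\label{lem:sub}
Let $w\in C(Q_1)$ satisfy $\mcL w\ge0$ in $\{w>0\}$. For each $\rho<1$, the function $w^+$ is a uniform limit on $\overline{Q_\rho}$ of smooth functions $w_j$ with $\mcL w_j\ge0$. If moreover $w\in C(\overline{Q_1})$ and $w\le0$ on $\partial_pQ_1$, then $w\le0$ in $Q_1$.
\end{lem}

\begin{proof}
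Let $\phi_\eps$ be a mollifier compactly supported in $\{|h|<\eps,\ h_t<0\}$, and set $w_\eps(z)=\int w(h\circ z)\phi_\eps(h)\,dh$. For small $\eps$ this function is smooth near $\overline{Q_\rho}$, and it converges uniformly to $w$ on $\overline{Q_\rho}$. Fix $\delta>0$ and a smooth, convex, nondecreasing $F$ with $F=0$ on $(-\infty,\delta]$ and $|F(s)-s^+|\le2\delta$.

Let $\eps$ be small. If $z\in\overline{Q_\rho}$ and $w_\eps(z)>\delta$, then by uniform continuity all the points $h\circ z$ in the integral lie in $\{w>0\}$. Thus $\mcL w_\eps(z)\ge0$ by \eqref{eq:inv}, and so
\[
\mcL F(w_\eps)=F'(w_\eps)\mcL w_\eps+F''(w_\eps)|\nabla_vw_\eps|^2\ge0\quad\text{in }\overline{Q_\rho}.
\]
Letting $\eps\to0$ and then $\delta\to0$ proves the first claim.

For the second, $\mcL(w_j-t/j)>0$, so $w_j-t/j$ attains its maximum over $\overline{Q_\rho}$ on $\partial_pQ_\rho$. Let $j\to\infty$ and then $\rho\to1$.
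\end{proof}

\begin{lem}[Mean value inequality]\label{lem:mean}
There is $K\in C_c^\infty(\R^{1+2n})$, supported in $Q_1$, with $\int K=1$ and $\int|K|\le\frac32$, such that the following holds for $w\in C(Q_1)$. If $\mcL w\ge0$ in $\{w>0\}$, then $w^+(0)\le\int w^+K$. If $\mcL w=0$ in $Q_1$, then $w(0)=\int wK$.
\end{lem}

\begin{proof}
Take a smooth nondecreasing $a$ with $a=0$ on $(-\infty,-1]$ and $a=1$ on $[-\frac12,\infty)$. Take $b\in C_c^\infty(B_1\times B_1)$ with $0\le b\le1$ and $b=1$ near the origin. For $\tau\in(0,\frac12)$ and $t<0$, set $G=a(t/\tau)b(x,v)\Phi\ge0$ and
\[
K=\mcL^*G=\tau^{-1}a'(t/\tau)\,b\,\Phi+a(t/\tau)\,\mcL^*(b\Phi).
\]
The function $\mcL^*(b\Phi)$ vanishes for $(x,v)$ near the origin. Elsewhere $\Phi$ and all its derivatives tend to zero as $t\uparrow0$. Hence $K$ extends smoothly by zero to $t\ge0$.

The first term of $K$ is nonnegative and has integral at most $1$. The second is bounded independently of $\tau$ and supported in $Q_1\cap\{t\ge-\tau\}$. So $\int|K|\le1+C\tau$, and we fix $\tau$ to make this at most $\frac32$.

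For smooth $w$, integration by parts gives
\[
\int wK-\int G\,\mcL w=\lim_{t\uparrow0}\int (wG)(t,x,v)\,dx\,dv=w(0).
\]
Taking $w=1$ gives $\int K=1$. Taking the functions $w_j$ of Lemma \ref{lem:sub} gives the inequality. For the last claim, apply the inequality to $L\pm w$ with a large constant $L$.
\end{proof}

In $Q_r(z_0)$ the lemma holds with the kernel $K_{z_0,r}(z)=r^{-4n-2}K(S_{1/r}(z_0^{-1}\circ z))$. For $z_0\in Q_1$ and $r\le1$, the chain rule gives
\begin{equation}\label{eq:gradK}
\|\nabla K_{z_0,r}\|_{L^1}\le Cr^{-3}.
\end{equation}
We also obtain an interior estimate. If $p$ is continuous and $\mcL p=0$ in $Q_r(z_0)$, then $p$ is smooth in $v$ near $z_0$, and
\begin{equation}\label{eq:interior}
|D_v^2p(z_0)|\le Cr^{-2}\fint_{Q_r(z_0)}|p|.
\end{equation}
Indeed, we may take $z_0=0$ and $r=2$, and differentiate the formula $p(z)=\int p(y)K(z^{-1}\circ y)\,dy$, valid for $z\in Q_1$.

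In the next two propositions $f$ solves \eqref{eq:f}. After multiplying $f$ and $\psi$ by a positive constant, we assume that
\[
\|f\|_{L^\infty(Q_1)}+\|\nabla\psi\|_{L^\infty(Q_1)}+\|D_v^2\psi\|_{L^\infty(Q_1)}\le1.
\]

\begin{prop}[Estimate on $\nabla f$]\label{prop:lip}
We have $|f(z')-f(z)|\le C|z'-z|$ for all $z,z'\in Q_{3/4}$.
\end{prop}

\begin{proof}
Fix $h$ with $h_t\le0$ and $|h|\le\frac18$. For $z\in Q_{7/8}$, \eqref{eq:shift} shows that $h\circ z\in Q_1$ and $|\psi(h\circ z)-\psi(z)|\le\ell:=2|h|$. Set
\[
w(z)=f(h\circ z)-f(z),\qquad m(\rho)=\sup_{Q_\rho}|w|.
\]
Where $w>\ell$, we have $f(h\circ z)>\psi(z)+\ell\ge\psi(h\circ z)$. There $f(h\circ\cdot)$ is a solution and $f$ is a supersolution, so $\mcL w\ge0$. Symmetrically, where $-w>\ell$ we have $f>\psi$, and so $\mcL(-w)\ge0$. Thus Lemma \ref{lem:mean} applies to both functions $\pm w-\ell$.

Let $z_0\in Q_\rho$ and $\rho+r\le\frac78$, and write $k=K_{z_0,r}$. Since $s^+=\frac12(|s|+s)$,
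\[
\pm w(z_0)-\ell\le\frac12\int|\pm w-\ell|\,k+\frac12\int(\pm w-\ell)\,k
\le\frac34\big(m(\rho+r)+\ell\big)+\frac12\Big|\int wk\Big|.
\]
Extend $f$ by zero outside $Q_1$ and change variables in the last integral:
\[
\Big|\int wk\Big|=\Big|\int f(h\circ z)\big(k(z)-k(h\circ z)\big)\,dz\Big|
\le\int_0^1\!\!\int\Big|\frac{d}{ds}k\big((sh)\circ z\big)\Big|\,dz\,ds\le C|h|r^{-3}.
\]
The last step uses \eqref{eq:shift} and \eqref{eq:gradK}. Therefore
\begin{equation}\label{eq:key}
m(\rho)\le\frac34\,m(\rho+r)+\frac{C|h|}{r^3}.
\end{equation}
Iterate from $\rho=\frac34$ with the steps $r_j=1/(16j^2)$, whose sum is less than $\frac18$. Since $m\le2$, we get
\[
m(3/4)\le C|h|\sum_{j\ge1}(3/4)^{j-1}j^6\le C|h|.
\]

Finally, let $z,z'\in Q_{3/4}$ with $t'\le t$. By \eqref{eq:shift}, $z'=h\circ z$ for some $h$ with $h_t\le0$ and $|h|\le2|z'-z|$. If $|h|\le\frac18$ we use the estimate just proved, and otherwise we use $|f|\le1$.
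\end{proof}

\begin{prop}[Estimate on $D^2_vf$]\label{prop:hess}
We have $\|D_v^2f\|_{L^\infty(Q_{1/2})}\le C$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:lip},
\begin{equation}\label{eq:lap}
\Delta_vf=\mcL f+\partial_tf+v\cdot\nabla_xf\le C\quad\text{in }Q_{3/4}.
\end{equation}
As $f$ is continuous, this holds on each slice with $(t,x)$ fixed. So $u=f-\psi\ge0$ satisfies $\Delta_vu\le C$ on each slice, and $|\nabla u|\le C$ in $Q_{3/4}$.

We first bound $D_v^2f$ at a point $z_0\in Q_{1/2}$ where $u>0$. Let $r\le\frac1{12}$ be the largest radius with $u>0$ in $Q_r(z_0)$. If $r=\frac1{12}$, apply \eqref{eq:interior} to $f$. Otherwise $u$ vanishes at some $z_1\in\overline{Q_r(z_0)}$. Since $u(t_1,x_1,v)-C|v-v_1|^2$ is superharmonic in $v$,
\[
\fint_{B_r(v_0)}u(t_1,x_1,v)\,dv\le2^n\fint_{B_{2r}(v_1)}u(t_1,x_1,v)\,dv\le Cr^2.
\]
In $Q_r(z_0)$ we have $|t-t_1|+|x-x_1|\le Cr^2$, so the Lipschitz bound gives $\fint_{Q_r(z_0)}u\le Cr^2$. The function
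\[
p=f-\psi(z_0)-\nabla_v\psi(z_0)\cdot(v-v_0)
\]
satisfies $\mcL p=0$ and $|p|\le u+Cr^2$ in $Q_r(z_0)$. Hence \eqref{eq:interior} gives $|D_v^2f(z_0)|\le C$.

Now restrict $f$ to a segment in $Q_{1/2}$ in a unit velocity direction $e$, and set $\varphi(s)=f(t,x,v+se)+Ls^2$ with $L=L(n)$ large. If $\varphi$ were not convex, an affine function would touch it from above at an interior point. This cannot happen where $f>\psi$, since $\varphi''>0$ there. Nor can it happen where $f=\psi$, since the affine function would also touch the strictly convex function $\psi(t,x,v+se)+Ls^2$ from above. Thus $D_v^2f\ge-2LI$ in $Q_{1/2}$, and \eqref{eq:lap} supplies the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The two propositions give \eqref{eq:mainf}. Let $L$ be the right side of \eqref{eq:sup}. Then $f\ge\psi\ge-L$. Also $\mcL f=0$ in $\{f>L\}$, so Lemma \ref{lem:sub} applied to $f-L$ gives $f\le L$. Finally, if $u$ solves \eqref{eq:u}, then $f=u+t$ solves \eqref{eq:f} with $\psi=t$, and \eqref{eq:mainu} follows from \eqref{eq:mainf}.
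\end{proof}

\section{Nondegeneracy}\label{sec:nondeg}

We state the usual nondegeneracy lemma for general functions, since we will also apply it to a difference of two solutions.

\begin{lem}\label{lem:nondeg}
Let $w\in C(\overline{Q_r(z_1)})$ satisfy $w(z_1)>0$, and $\mcL w\ge\lambda>0$ in $\{w>0\}$. Then
\[
\sup_{Q_r(z_1)}w\ge c_n\lambda r^2,\qquad c_n=\frac1{2n+3}.
\]
\end{lem}

\begin{proof}
We may assume $z_1=0$ and $r=\lambda=1$. The function $P=c_n(|v|^2+|x|^2-t)$ satisfies $P\ge0$ and $\mcL P\le1$ in $Q_1$, and $P\ge c_n$ on $\partial_pQ_1$. If $w\le c_n$, then Lemma \ref{lem:sub} applied to $w-P$ gives $w(0)\le P(0)=0$, a contradiction.
\end{proof}

Applying the lemma at points of $\Omega_u$ that approach $z_0$, we find for solutions of \eqref{eq:u} that
\begin{equation}\label{eq:nondeg}
\sup_{Q_s(z_0)}u\ge c_ns^2\quad\text{if }z_0\in\Gamma_u\text{ and }Q_s(z_0)\subset Q_1.
\end{equation}

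\section{Blow-ups and the Free Boundary}\label{sec:blow}

From now on $u\le M$ solves \eqref{eq:u}, $z_0\in\Gamma_u\cap Q_{1/2}$, and $u_r(z)=r^{-2}u(z_0\circ S_rz)$. Apply Theorem \ref{thm:reg} to $u_{1/2}$ and rescale. With $A=C(1+M)$ and $r\le\frac14$, this gives
\begin{equation}\label{eq:scaled}
|\partial_tu_r|\le A,\qquad|D_v^2u_r|\le A,\qquad|\nabla_xu_r|\le Ar\quad\text{in }Q_{1/(4r)}.
\end{equation}
Limits as $r\to0$ therefore do not depend on $x$. The next property of such limits is due to Caffarelli, Petrosyan and Shahgholian \cite[Section 8]{CPS}. We include a proof.

\begin{prop}\label{prop:global}
Let $U\ge0$ be continuous on $(-\infty,0]\times\R^n$, with $U(0,0)=0$ and with $\partial_tU$ and $D^2_vU$ bounded. Suppose that $\mcH U\le1$, with equality in $\{U>0\}$. Then $U$ is nonincreasing in $t$ and convex in $v$.
\end{prop}

\begin{proof}
Fix $\lambda>0$ and a unit vector $e$, and let $w$ be either of the bounded functions
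\[
\frac{U(t,v)-U(t-\lambda^2,v)}{\lambda^2},\qquad\frac{2U(t,v)-U(t,v+\lambda e)-U(t,v-\lambda e)}{\lambda^2}.
\]
We must show that $m=\sup w\le0$. Suppose that $m>0$. Where $w>0$ we have $U>0$, and hence $\mcH w\ge0$. By Lemma \ref{lem:sub}, $q=m-w^+$ is a bounded supercaloric function, and its infimum is zero.

Let $H$ be the heat kernel. For any $(t_1,v_1)$, any $t<0$ and all large $R$,
\[
q(t_1,v_1)\ge\int q(R^2t,Rv)\,H(R^{-2}t_1-t,\ v-R^{-1}v_1)\,dv.
\]
Let $R\to\infty$, and then take the infimum over $(t_1,v_1)$. This shows that $\int q(R^2t,Rv)H(-t,v)\,dv\to0$ for every $t<0$. Hence $w(R^2t,Rv)\to m$ in $L^1_{\rm loc}$.

Now $w(R^2t,Rv)$ is the same difference quotient, with step $\lambda/R$, of $R^{-2}U(R^2t,Rv)$. These rescalings vanish at the origin together with their $v$-gradients. So a subsequence converges locally uniformly to some $V\ge0$ with $V(0,0)=0$. In the first case $\partial_tV=m$, so $V(-1,0)=-m<0$. In the second case $\partial_{ee}V=-m$, which is impossible for a function that is nonnegative on a whole line.
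\end{proof}

\begin{prop}\label{prop:approx}
Let $\sigma\in(0,1]$, $\rho=\sigma/(2n)$ and $\eps>0$. There is $r_*=r_*(n,M,\sigma,\eps)\in(0,\frac14]$ with the following property. If $r\le r_*$ and $\delta_r(u,z_0)\ge\sigma$, then there is $\xi_0\in\R^n$ with $0<|\xi_0|\le1$ such that
\begin{equation}\label{eq:approx}
u_r-\xi\cdot\nabla_vu_r\le\eps\quad\text{in }Q_{\rho/2},\qquad\text{for all }\xi\in B_{\rho/2}(\xi_0).
\end{equation}
\end{prop}

\begin{proof}
Otherwise there are rescaled solutions $U_k$, at scales $r_k\to0$, with $\delta_1(U_k,0)\ge\sigma$ and for which no $\xi_0$ works. They satisfy \eqref{eq:scaled}, $U_k(0)=0$ and $\nabla_vU_k(0)=0$. So a subsequence converges locally uniformly in $\{t\le0\}$ to a function $U=U(t,v)$. The $v$-gradients also converge locally uniformly, by the bound on $D^2_vU_k$. We have $\mcH U\le1$, with equality in $\{U>0\}$, because $U_k>0$ for large $k$ on each compact subset of that set. Thus Proposition \ref{prop:global} applies, and
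\[
E=\{v\in\overline{B_1}:U(-1,v)=0\}
\]
is compact and convex.

Choose $x_k\in B_1$ so that the zero set of $U_k(-1,x_k,\cdot)$ in $B_1$ has width at least $\sigma-1/k$ in every direction. Limit points of these sets lie in $E$, so $\operatorname{m.d.}E\ge\sigma$. By John's lemma \cite{J}, a convex body in $\R^n$ contains an ellipsoid whose $n$-fold dilation about its center contains the body. Hence $E$ contains a ball $B_\rho(-\xi_0)$ with $|\xi_0|\le1$. Since $U$ is nonincreasing in $t$, it vanishes on $[-1,0]\times B_\rho(-\xi_0)$. The bound \eqref{eq:nondeg} passes to the limit, so $\xi_0\ne0$.

Let $t\in[-1,0]$, $|v|<\rho/2$ and $\xi\in B_{\rho/2}(\xi_0)$. Then $v-\xi\in B_\rho(-\xi_0)$, and convexity gives
\[
U(t,v)-\xi\cdot\nabla_vU(t,v)\le U(t,v-\xi)=0.
\]
So $U_k$ satisfies \eqref{eq:approx} for large $k$, a contradiction.
\end{proof}

\section{Lipschitz Regularity of the Free Boundary}\label{sec:fb}

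The usual way to remove the error in \eqref{eq:approx} is to apply the maximum principle to a directional derivative of $u_r$. This requires knowing the boundary values of that derivative on the free boundary, which is the difficulty with $\partial_tu$ and $\nabla_xu$. A finite difference needs no such information.

Fix $\rho=\sigma/(2n)$ and $\eps=c_n\rho^2/100$. Take $r_*$ from Proposition \ref{prop:approx}, reduced so that $2Ar_*\le\eps$. Assume that $r\le r_*$ and $\delta_r(u,z_0)\ge\sigma$, and let $\xi_0$ be the resulting vector.

\begin{prop}\label{prop:cone}
In $Q_{\rho/4}$, the function $u_r$ is nondecreasing in every direction $(a,b,\xi)\in\R\times\R^n\times\R^n$ with
\[
A(|a|+r|b|)\le\eps\qquad\text{and}\qquad|\xi-\xi_0|<\rho/2.
\]
\end{prop}

\begin{proof}
Fix $z_1\in Q_{\rho/4}$ with $t_1<0$, and let $h=(a,\,b-t_1\xi,\,\xi)$. By \eqref{eq:shift},
\[
(\lambda h)\circ z=z+\lambda\big(a,\ b+(t-t_1)\xi,\ \xi\big).
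\]
For small $\lambda>0$ this point lies in $Q_1$ whenever $z\in\overline{Q_{\rho/4}(z_1)}$. On this cylinder define
\[
w(z)=(1+\lambda)u_r(z)-u_r\big((\lambda h)\circ z\big).
\]
Where $w>0$ we have $u_r>0$, and hence $\mcL w\ge(1+\lambda)-1=\lambda$. On the other hand, $Q_{\rho/4}(z_1)\subset Q_{\rho/2}$ and $|\xi|\le2$. So \eqref{eq:scaled} and \eqref{eq:approx} give, for small $\lambda$,
\[
w\le\lambda\big(u_r-\xi\cdot\nabla_vu_r\big)+2A\lambda^2+\lambda A\big(|a|+r|b|+2r\big)\le4\eps\lambda<c_n\lambda(\rho/4)^2.
\]
By Lemma \ref{lem:nondeg}, $w(z_1)\le0$. Thus $u_r(z_1+\lambda(a,b,\xi))\ge u_r(z_1)$ for all small $\lambda>0$. As $z_1$ was arbitrary and $u_r$ is continuous, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
Choose coordinates so that $\xi_0=|\xi_0|e_n$. Write $y=(t,x,v')$ and define the norm
\[
N(y)=\frac{2A}{\eps r}\big(|t|+|x|\big)+\frac2\rho|v'|.
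\]
We claim that $u$ is nondecreasing in $Q=Q_{\rho r/4}(z_0)$ along every direction $(t,x,v)$ with $v_n>N(y)$. Normalize such a direction so that $v_n=r|\xi_0|$. Under $z\mapsto z_0\circ S_rz$, it is the image of the direction
\[
(a,b,\xi)=\big(r^{-2}t,\ r^{-3}(x-tv_0),\ r^{-1}v\big).
\]
Since $N(y)<r$, we have $A(|a|+r|b|)\le2Ar^{-2}(|t|+|x|)<\eps$ and $|\xi-\xi_0|=|v'|/r<\rho/2$. So the claim follows from Proposition \ref{prop:cone}.

The set $\Omega_u\cap Q$ is bounded and nonempty. Define
\[
\gamma(y)=\inf\big\{\bar v_n+N(y-\bar y):(\bar y,\bar v_n)\in\Omega_u\cap Q\big\}.
\]
Then $|\gamma(y)-\gamma(\bar y)|\le N(y-\bar y)$, which gives \eqref{eq:gamma}. Let $(y,v_n)\in Q$. If $v_n>\gamma(y)$, the claim and the convexity of $Q$ give $u(y,v_n)>0$. Conversely, if $u(y,v_n)>0$, then $u(y,v_n-s)>0$ for small $s>0$, so $v_n>\gamma(y)$. This identifies $\Omega_u\cap Q$, and the formula for $\Gamma_u\cap Q$ follows from the continuity of $\gamma$.
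\end{proof}

\begin{remark}\label{rem:modulus}
In \cite[Theorem 1.2]{B} the hypothesis reads $\delta_r(u,z_0)\ge\sigma(r)$ for a modulus of continuity $\sigma(\cdot)$, and the conclusion holds in $Q_{cr}(z_0)$. To recover this form, choose $r_j\le r_*(n,M,1/j)$ strictly decreasing to zero. Take a modulus with $\sigma(r)\ge1/j$ on $(r_{j+1},r_j]$ and $\sigma(r)>2$ for $r>r_1$. Since $\delta_r\le2$, the hypothesis forces $r\in(r_{j+1},r_j]$ for some $j$, and Theorem \ref{thm:fb} applies with $\sigma=1/j$. In $Q$ we have $|t-\bar t|+|x-\bar x|\le C\sigma^2r^2$, so \eqref{eq:gamma} bounds the $C^{0,1/2}_{t,x}\cap C^{0,1}_v$ seminorm of $\gamma$ by $C(1+M)/\sigma$.

The factor $c$ must depend on the thickness. For $n=1$, the solution $u=\frac12\operatorname{dist}(v,[-\sigma r,0])^2$ has $\delta_r(u,0)=\sigma$, and its free boundary has two sheets in $Q_{cr}$ once $c>\sigma$.
\end{remark}

\begin{remark}
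Bowman also allows the weaker thickness function in which the time $t_0-r^2$ is replaced by any time in $[t_0-r^2,t_0-r^2/2]$. The same proof covers it. In Proposition \ref{prop:approx}, the time $-1$ becomes a subsequential limit in $[-1,-\frac12]$ of the rescaled times.
\end{remark}

\end{document}
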